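\documentclass[11pt,leqno,oneside,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Tits alternative for $PD(3)$ groups without a coherence hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated subgroup of an arbitrary $PD(3)$ group is virtually solvable, or contains a rank $2$ free group, or contains a non-trivial finitely generated group with no proper subgroup of finite index. This extends the Tits alternative of Boileau and Boyer beyond almost coherent groups. We also show that every subgroup of an orientable $PD(3)$ group with mod $p$ first Betti number at least four contains a rank $2$ free group, and that a $PD(3)$ group with infinite profinite completion contains a rank $2$ free group or is virtually solvable.
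\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is a {\it $PD(3)$ group} if it is of type $FP$ and $H^i(G;\Z G)$ is infinite cyclic for $i=3$ and zero otherwise. It is {\it orientable} if it acts trivially on $H^3(G;\Z G)$. In that case there are isomorphisms $H^i(G;A)\cong H_{3-i}(G;A)$, natural in the module $A$. A $PD(3)$ group is finitely generated, torsion free and one-ended. Its finite index subgroups are $PD(3)$ groups, and one of index at most $2$ is orientable (\cite[Chapter VIII]{Br}). Its infinite index subgroups have cohomological dimension at most $2$ (\cite{St}).

All known examples are fundamental groups of closed aspherical $3$-manifolds. One therefore expects every $PD(3)$ group to satisfy the {\it Tits alternative}: each finitely generated subgroup should be virtually solvable or contain the rank $2$ free group $F_2$. Homological approaches to this question were developed by Shalen and Wagreich \cite{SW} and by Kochloukova and Zalesskii \cite{KZ} for $3$-manifold groups, and by Hillman \cite{Hil1} for $PD(3)$ groups.

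Call a group {\it almost coherent} if its finitely generated subgroups are of type $FP_2$. Call a finitely generated torsion free group {\it properly locally cyclic} if its proper finitely generated subgroups are cyclic. Boileau and Boyer \cite[Theorem 1.2]{BB} proved that an almost coherent $PD(3)$ group satisfies the Tits alternative unless it has a properly locally cyclic subgroup of finite index. Almost coherence gives them access to the algebraic core theorem of Kapovich and Kleiner \cite{KK}, which concerns $FP_2$ subgroups. Whether $PD(3)$ groups are almost coherent is an open problem (\cite[Question 11]{Hil3}). Kapovich and Kleiner expect their theorem to hold for all finitely generated subgroups, but to our knowledge this too is open.

Our main result makes no finiteness assumption on subgroups.

\begin{Theorem}\label{th:main}
A $PD(3)$ group satisfies the Tits alternative if and only if it contains neither

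$(a)$ a properly locally cyclic subgroup of finite index, nor

$(b)$ a non-trivial finitely generated subgroup of infinite index which has no proper subgroup of finite index and does not contain $F_2$.
\end{Theorem}

By \cite{KK}, a non-trivial $FP_2$ subgroup of infinite index in an orientable $PD(3)$ group maps onto $\Z$ (see the end of the proof of \cite[Proposition 3.1]{BB}). So $(b)$ does not occur in an almost coherent group, and Theorem \ref{th:main} contains the theorem of Boileau and Boyer.

A group is {\it locally graded} if each of its non-trivial finitely generated subgroups has a proper subgroup of finite index. This class contains the locally indicable groups and the locally residually finite groups, and it is closed under extensions. Theorem \ref{th:main} is deduced from the following statement, in which the hypothesis bears on the subgroup alone.

\begin{Theorem}\label{th:graded}
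A finitely generated, locally graded subgroup of a $PD(3)$ group contains $F_2$ or is virtually solvable.
\end{Theorem}

\begin{cor}\label{cor:graded}
A locally graded $PD(3)$ group satisfies the Tits alternative. More generally, so does a $PD(3)$ group which is not virtually properly locally cyclic and whose infinite index subgroups are locally graded. \qed
\end{cor}

The next result says that the Tits alternative always holds as far as finite quotients can detect. For a prime $p$ we write $\beta_p(L)=\dim_{\F_p}H_1(L;\F_p)$.

\begin{Theorem}\label{th:homology}
Let $L$ be a subgroup of a $PD(3)$ group $G$, and suppose that $L$ does not contain $F_2$.

$(1)$ If $G$ is orientable, then $\beta_p(L)\le 3$ for every prime $p$.

$(2)$ If $L$ is finitely generated, its largest residually finite quotient is virtually solvable.
\end{Theorem}

The group $\Z^3$ shows that the bound in $(1)$ is optimal. For the ambient group itself we can say more.

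\begin{Theorem}\label{th:profinite}
A $PD(3)$ group with infinite profinite completion contains $F_2$ or is virtually solvable.
\end{Theorem}

The hypothesis of the next corollary forces the profinite completion to be infinite, by \cite[Lemma 3.2]{BB}.

\begin{cor}\label{cor:betti}
A $PD(3)$ group $G$ with $\beta_2(G)\ge 3$, or with $\beta_p(G)\ge2$ for an odd prime $p$, contains $F_2$ or is virtually solvable. \qed
\end{cor}

Thus almost coherence can be dropped from \cite[Corollaries 1.3 and 1.4]{BB} as regards the dichotomy for $G$ itself.

We do not obtain the Tits alternative for all $PD(3)$ groups, since we cannot exclude either $(a)$ or $(b)$. Proposition \ref{prop:simple} gives further restrictions in case $(b)$.

The idea of the proofs is as follows. As in \cite{KK}, we let a subgroup $H$ act on the complementary components of its neighbourhoods in the Cayley graph of $G$. Without the $FP_2$ hypothesis these components need not stabilise as the neighbourhoods grow, so there are no boundary surfaces to work with. However, the images of their stabilisers in a finite $p$-group do stabilise, and duality then bounds the number of relations of the pro-$p$ completion of $H$. When $H$ has infinitely many double cosets this leads to a dichotomy. If all components of some large neighbourhood's complement have large $H$-orbits, ping-pong produces a free group. If not, a subgroup of small index in $H$ has so few pro-$p$ relations that it contains $F_2$ as soon as $\beta_p\ge 3$.

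Section \ref{sec:ends} proves the bound on relations. Section \ref{sec:free} contains the ping-pong argument and the proof of Theorem \ref{th:homology}. Theorems \ref{th:main} and \ref{th:graded} are proved in \S\ref{sec:tits}, where we also show that left-orderable $PD(3)$ groups are almost coherent. Theorem \ref{th:profinite} is proved in \S\ref{sec:profinite}.

\section{Ends of subgroups and mod $p$ homology}\label{sec:ends}

In this section and the next, $G$ is an orientable $PD(3)$ group. Fix a finite generating set $T$ and let $\Gamma$ be the Cayley graph, with an edge from $g$ to $gt$ for each $g\in G$ and $t\in T$. The group $G$ acts on $\Gamma$ on the left. We identify a set of vertices with the subgraph that it spans.

For a subgroup $H$, let $N_R=N_R(H)$ be the set of vertices within distance $R$ of $H$. Put $Y=H\backslash\Gamma$ and $Y_R=H\backslash N_R$. Since $Y_R$ is finite, $Y\setminus Y_R$ has finitely many components. If $U$ is a component of $\Gamma\setminus N_R$, we write $S_U$ for its stabiliser in $H$. The image of $U$ is a component $V$ of $Y\setminus Y_R$, and $U\to V$ is a regular covering with group $S_U$.

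We say that $H$ is {\it peripheral} if for every $R$ there is a non-empty, connected, $H$-invariant subgraph of $\Gamma$ disjoint from $N_R(H)$. Peripheral subgroups have infinite index, and their subgroups are peripheral.

\begin{prop}\label{prop:relations}
Let $H\subset G$ be finitely generated and put $n=\beta_p(H)$. Let $\pi:H\to Q$ be an epimorphism onto a finite $p$-group, and let $\rho$ be the rank of $\pi_*:H_2(H;\F_p)\to H_2(Q;\F_p)$.

$(1)$ We have $\rho\le n$.

$(2)$ If $H$ is peripheral and $\beta_p(Q)=n$, then $\rho\le n/2$.

$(3)$ If $H$ is peripheral, then $H_1(H;\Z)$ is torsion free.
\end{prop}

We do not claim that $H_2(H;\F_p)$ is finite dimensional.

We first fix notation for the proof. Let $\cF$ be the $G$-module of all functions $H\backslash G\to\F_p$, with $(gf)(y)=f(yg)$. Let $\cF_c$ be the submodule of finitely supported functions and let $\cE=\cF/\cF_c$. Shapiro's lemma and Poincar\'e duality give
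$$H^i(G;\cF)\cong H^i(H;\F_p),\qquad H^i(G;\cF_c)\cong H_{3-i}(H;\F_p).$$
We will use the exact sequence
\begin{multline}\label{eq:les}
H^0(G;\cE)\xrightarrow{\ \partial\ }H^1(G;\cF_c)\xrightarrow{\ j_1\ }H^1(G;\cF)\\
\longrightarrow H^1(G;\cE)\longrightarrow H^2(G;\cF_c)\xrightarrow{\ j_2\ }H^2(G;\cF).
\end{multline}

Its first terms can be read off from the graph $Y$. A derivation $d:G\to\cF$ corresponds to the $1$-cochain $c(y,t)=d(t)(y)$ on $Y$. A cochain arises in this way exactly when, for each relator $w$ of $G$, its sum along the path labelled $w$ from $y$ vanishes for every vertex $y$. Derivations into $\cF_c$ correspond to the finitely supported cochains of this kind. For derivations into $\cE$, one takes cochains modulo finitely supported ones and allows finitely many exceptional $y$ for each $w$. In all three cases inner derivations correspond to coboundaries.

The isomorphism $H^1(G;\cF)\cong\Hom(H,\F_p)$ is given by summing a cochain along loops. The space $H^0(G;\cE)$ consists of the functions with finitely supported coboundary, modulo $\cF_c$. It is therefore the space of locally constant functions on the compact space of ends of $Y$.

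Let $r$ be the rank of $j_1$. The first lemma is a version of the principle ``half lives, half dies''.

\begin{lemma}\label{lem:half}
$\dim H^1(G;\cE)=2(n-r)$.
\end{lemma}

\begin{proof}
Both $H^1(G;\cF)$ and $H^2(G;\cF_c)$ have dimension $n$. By \eqref{eq:les} it suffices to show that $j_2$ has rank $r$. The module $\cF$ is the dual of $\cF_c$, so cup product identifies $H^{3-i}(G;\cF)$ with the dual of $H^i(G;\cF_c)$. The inclusion $\cF_c\subset\cF$ is adjoint to the symmetric form $(f,f')\mapsto\sum_y f(y)f'(y)$. Hence $j_1$ and $j_2$ are the two adjoints of a single pairing $H^1(G;\cF_c)\times H^2(G;\cF_c)\to\F_p$, and they have the same rank.
\end{proof}

An end $e$ of $Y$ is a nested sequence of components $V_R(e)$ of $Y\setminus Y_R$. Choose nested lifts $U_R(e)$ and let $S_R(e)$ be their stabilisers. The subgroups $\pi(S_R(e))$ of $Q$ decrease with $R$, so they are eventually equal to a subgroup $Q(e)$.

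\begin{lemma}\label{lem:ends}
If $e_1,\dots,e_k$ are distinct ends of $Y$, then $\sum_i\beta_p(Q(e_i))\le 2(n-r)$.
\end{lemma}

\begin{proof}
Take $R$ so large that the components $V_i=V_R(e_i)$ are distinct and $\pi(S_R(e_i))=Q(e_i)$ for all $i$. Given homomorphisms $\alpha_i:Q(e_i)\to\F_p$, represent the composite
$$\pi_1(V_i)\longrightarrow S_R(e_i)\longrightarrow Q(e_i)\xrightarrow{\ \alpha_i\ }\F_p$$
by a $1$-cochain on $V_i$, chosen linearly in $\alpha_i$. Let $c$ be the sum of these cochains, extended by zero to $Y$.

Let $w$ be a relator of $G$. For all but finitely many $y$, the path labelled $w$ from $y$ lies in a single component of $Y\setminus Y_R$. This path lifts to a loop in $\Gamma$, so the sum of $c$ along it is zero. Thus $c$ defines a class in $H^1(G;\cE)$.

If this class vanishes, then $c$ agrees with a coboundary outside $Y_{R'}$ for some $R'\ge R$. It then vanishes on every loop in $V_{R'}(e_i)$, so $\alpha_i$ vanishes on $\pi(S_{R'}(e_i))=Q(e_i)$. We have therefore embedded $\bigoplus_i\Hom(Q(e_i),\F_p)$ in $H^1(G;\cE)$, and Lemma \ref{lem:half} applies.
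\end{proof}

\begin{lemma}\label{lem:boundary}
Let $U$ be a component of $\Gamma\setminus N_R$, with image $V\subset Y$. The class $\partial(1_V)\in H^1(G;\cF_c)\cong H_2(H;\F_p)$ lies in the image of $H_2(S_U;\Z)$.
\end{lemma}

\begin{proof}
Put $S=S_U$. The covering $S\backslash\Gamma\to Y$ maps $S\backslash U$ isomorphically onto $V$. It therefore maps the edges leaving $S\backslash U$ bijectively onto the edges leaving $V$, of which there are finitely many. So the coboundary of the integer valued characteristic function of $S\backslash U$ defines a class in $H^1(G;\Z[S\backslash G])\cong H_2(S;\Z)$. Summation over fibres is a module homomorphism $\Z[S\backslash G]\to\cF_c$ which takes this class to $\partial(1_V)$. By naturality of duality and of Shapiro's lemma, it induces the usual map $H_2(S;\Z)\to H_2(H;\F_p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
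Put $\mu=\pi_*\circ\partial:H^0(G;\cE)\to H_2(Q;\F_p)$. The image of $\partial$ has codimension $r$, so $\rho\le r+\operatorname{rank}\mu$. Call an end $e$ {\it large} if $Q(e)$ is not cyclic, that is, if $\beta_p(Q(e))\ge2$. By Lemma \ref{lem:ends} there are at most $n-r$ large ends.

We claim that $\mu(f)=0$ whenever the locally constant function $f$ vanishes at every large end. For each $e$ in the support of $f$, choose $R$ so that $\pi(S_R(e))$ is cyclic and $f$ is constant on the ends of $V_R(e)$. The support is compact, and any two of these components are nested or disjoint. Hence $f$ is a finite linear combination of functions $1_V$ for which $\pi(S_U)$ is cyclic. A cyclic group has trivial second integral homology, so Lemma \ref{lem:boundary} gives $\mu(1_V)=0$. This proves the claim. It follows that $\operatorname{rank}\mu\le n-r$, which gives $(1)$.

Now suppose that $H$ is peripheral. For each $R$, some component of $\Gamma\setminus N_R$ is $H$-invariant. Every conjugacy class of $H$ is therefore represented by loops avoiding any given finite subset of $Y$. So a finitely supported cocycle defines the zero homomorphism on $H$, and $r=0$. Thus $\partial$ is onto. By Lemma \ref{lem:boundary}, $H_2(H;\Z)\to H_2(H;\F_p)$ is onto, and the universal coefficient theorem shows that $H_1(H;\Z)$ has no $p$-torsion. This holds for every $p$, which proves $(3)$.

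Finally, K\"onig's lemma provides an end $e_0$ with $S_R(e_0)=H$ for all $R$, and so $Q(e_0)=Q$. Suppose that $\beta_p(Q)=n$, and let $k$ be the number of large ends other than $e_0$. Lemma \ref{lem:ends} gives $n+2k\le 2n$. The map $\mu$ kills the constant functions. It also kills the functions which vanish at $e_0$ and at these $k$ ends. Hence $\rho=\operatorname{rank}\mu\le k\le n/2$.
\end{proof}

We combine this with Romanovskii's pro-$p$ Freiheitssatz (\cite{Ro}; see also \cite{Wi}). It states that if a pro-$p$ group has a presentation with generators $x_1,\dots,x_n$ and $m<n$ relators, then some $n-m$ of the $x_i$ freely generate a free pro-$p$ group.

\begin{cor}\label{cor:peripheral}
If $H$ is finitely generated and peripheral and does not contain $F_2$, then $H_1(H;\Z)$ is free abelian of rank at most $2$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:relations}(3), $H_1(H;\Z)\cong\Z^n$ for some $n$. Let $\Pi$ be the pro-$p$ completion of $H$. The map $H^2(\Pi;\F_p)\to H^2(H;\F_p)$ is injective, since a central extension of $\Pi$ by $\F_p$ which splits over $H$ splits over $\Pi$. Its image is the directed union of the images of the groups $H^2(Q;\F_p)$, where $Q$ runs over the finite $p$-quotients of $H$ with $\beta_p(Q)=n$. Each of these images has dimension at most $n/2$ by Proposition \ref{prop:relations}(2).

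Hence $\Pi$ has a presentation with at most $n/2$ relators whose generators are the images of $n$ elements of $H$. If $n\ge3$, then $n-\lfloor n/2\rfloor\ge2$. Two of these elements then freely generate a free pro-$p$ subgroup of $\Pi$, and hence a free subgroup of $H$.
\end{proof}

\section{Subgroups containing no rank 2 free group}\label{sec:free}

In this section we prove Theorem \ref{th:homology}. Peripheral subgroups are supplied by the following proposition.

\begin{prop}\label{prop:pingpong}
Let $H\subset L\subset G$ be subgroups such that $H$ is finitely generated and $H\backslash L/H$ is infinite. If $L$ does not contain $F_2$, then $H$ has a peripheral subgroup of index at most $3$.
\end{prop}

\begin{proof}
Since $H$ is finitely generated, $N_R=N_R(H)$ is connected for all large $R$. Fix such an $R$. The distance from $H$ to $gH$ is the least word length of an element of $HgH$. As there are infinitely many double cosets, some $g\in L$ satisfies $gN_R\cap N_R=\emptyset$. There are then components $U$ and $U'$ of $\Gamma\setminus N_R$ with $gN_R\subset U$ and $N_R\subset gU'$.

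The set $G\setminus gU'$ is the union of $gN_R$ and the remaining components of $\Gamma\setminus gN_R$, so it is connected. It misses $N_R$ and contains $gN_R$. Therefore
$$g(G\setminus U')\subset U.$$

Suppose that the $H$-orbits of $U$ and of $U'$ both have at least four elements. Then there are $h_1,h_2,k_1,k_2\in H$ for which the components $h_1U$, $h_2U$, $k_1U'$, $k_2U'$ are distinct, and hence disjoint. The elements $a_i=h_igk_i^{-1}$ of $L$ satisfy
$$a_i(G\setminus k_iU')\subset h_iU,\qquad a_i^{-1}(G\setminus h_iU)\subset k_iU'.$$
By the ping-pong lemma they freely generate $F_2$, contrary to hypothesis.

So for every large $R$, some subgroup of index at most $3$ in $H$ preserves a component of $\Gamma\setminus N_R$. There are only finitely many such subgroups. One of them occurs for infinitely many $R$, and it is peripheral.
\end{proof}

To produce infinitely many double cosets we adapt the homological growth argument of Shalen and Wagreich \cite[\S1]{SW}. Proposition \ref{prop:relations}(1) takes the place of Poincar\'e duality for the subgroup.

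\begin{lemma}\label{lem:growth}
Let $L\subset G$ be finitely generated and let $L'$ be the kernel of an epimorphism $L\to(\Z/p)^t$. Then $\beta_p(L')\ge t(t-1)/2$.
\end{lemma}

\begin{proof}
Put $Q=(\Z/p)^t$ and $n=\beta_p(L)$. With coefficients in $\F_p$, there is an exact sequence
$$H_2(L)\to H_2(Q)\to H_1(L')_Q\to H_1(L)\to H_1(Q)\to0.$$
The first map has rank at most $n$ by Proposition \ref{prop:relations}(1), and $H_2(Q)$ has dimension $t(t+1)/2$. So $\beta_p(L')\ge (t(t+1)/2-n)+(n-t)=t(t-1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:homology}]
$(1)$ Suppose that $\beta_p(L)\ge4$. Replacing $L$ by the subgroup generated by four elements which are independent in $H_1(L;\F_p)$, we may assume that $L$ is finitely generated. Two applications of Lemma \ref{lem:growth}, with $t=4$ and then $t=6$, give a finite index subgroup $L_0$ with $\beta_p(L_0)\ge15$. Let $H\subset L_0$ be generated by four elements which are independent in $H_1(L_0;\F_p)$.

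Suppose that $L_i$ is finitely generated, contains $H$, and has $\beta_p(L_i)\ge9$. Then some epimorphism $L_i\to(\Z/p)^5$ kills $H$. Its kernel $L_{i+1}$ contains $H$, and $\beta_p(L_{i+1})\ge10$ by Lemma \ref{lem:growth}. We obtain an infinite, strictly decreasing sequence of subgroups, each of which is a union of double cosets of $H$. Hence $H\backslash L/H$ is infinite.

By Proposition \ref{prop:pingpong}, $H$ has a peripheral subgroup $H_0$ of index at most $3$. The image of $H_0$ in $H_1(H;\F_p)\cong\F_p^4$ has index at most $3$, so it has dimension at least $3$. This contradicts Corollary \ref{cor:peripheral}.

$(2)$ Passing to subgroups of index at most $2$, we may assume that $G$ is orientable. We now argue as in \cite[\S2]{BB}, which follows Lubotzky and Mann \cite{LM}. Let $F$ be a finite quotient of $L$. Each $p$-subgroup of $F$ is a quotient of a subgroup of $L$, so by $(1)$ it is generated by three elements. A finite group whose Sylow subgroups are generated by $d$ elements is generated by $d+1$ elements (\cite{Gu}, \cite{Luc}). Thus every subgroup of $F$ is generated by four elements.

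Mann and Segal \cite{MS} proved that a finitely generated residually finite group is virtually solvable if there is a uniform bound on the number of generators of the subgroups of its finite quotients. This applies to the largest residually finite quotient of $L$.
\end{proof}

An infinite, finitely generated, virtually solvable group has a finite index subgroup which maps onto $\Z$. We record the consequence.

\begin{cor}\label{cor:indicable}
Let $L$ be a finitely generated subgroup of a $PD(3)$ group. If $L$ has infinite profinite completion and does not contain $F_2$, then a finite index subgroup of $L$ maps onto $\Z$. \qed
\end{cor}

\section{The Tits alternative}\label{sec:tits}

The goal of this section is to prove Theorems \ref{th:graded} and \ref{th:main}. We will see that the peripheral subgroups which arise are locally indicable. Such groups are left-orderable (\cite{BH}), so the next result provides the finiteness that we have not assumed. Deducing finite generation of a relation module from finiteness of its von Neumann dimension is an idea of Jaikin-Zapirain and Linton \cite{JL}.

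\begin{prop}\label{prop:FP}
A finitely generated left-orderable subgroup $H$ of a $PD(3)$ group $G$ is of type $FP_2$.
\end{prop}

\begin{proof}
We may assume that $G$ is orientable and that $H$ is non-trivial and of infinite index. Suppose that $H$ is generated by $d$ elements. Let $\cN\subset\ell^2(H)$ be its group von Neumann algebra. We use the dimension of right $\cN$-modules, which is additive in exact sequences and continuous along directed unions (\cite[Theorem 6.7]{Lu}).

Let $A$ be the coinduced $G$-module of functions $f:G\to\cN$ with $f(hg)=hf(g)$ for $h\in H$. Let $A_c\subset A$ be the induced module, which consists of the functions supported on finitely many cosets $Hg$. We claim that $H^0(G;A/A_c)=0$.

If $f$ represents an invariant element, then for large $R$ it is constant on each component $U$ of $\Gamma\setminus N_R(H)$, and its value on $U$ is fixed by $S_U$. If $S_U$ is non-trivial, it is infinite, and this value is zero. If $S_U$ is trivial, only finitely many edges leave $U$. As $G$ is one-ended and $U$ misses the infinite set $H$, the component $U$ is then finite. There are finitely many $H$-orbits of components, so $f\in A_c$. This proves the claim.

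It follows that the right $\cN$-module $H_2(H;\cN)\cong H^1(G;A_c)$ embeds in $H^1(G;A)\cong H^1(H;\cN)$. So it has dimension at most $d$. Since $H$ has cohomological dimension at most $2$, there is an exact sequence of right modules
$$0\to P\to(\Z H)^d\to\Z H\to\Z\to0$$
with $P$ projective. The kernel of $P\otimes_{\Z H}\cN\to\cN^d$ is $H_2(H;\cN)$, so $P\otimes_{\Z H}\cN$ has dimension at most $2d$. Choose $x_1,\dots,x_m\in P$ which generate an $\cN$-submodule of codimension less than $1$.

Let $(p_j,f_j)$ be a dual basis of $P$, so that each $x\in P$ is the finite sum $\sum_j p_jf_j(x)$. All but finitely many of the $f_j:P\to\Z H$ vanish on $x_1,\dots,x_m$. For these, the image of $f_j\otimes1$ in $\cN$ has dimension less than $1$. On the other hand, Linnell \cite{Li} proved that each non-zero $a\in\Z H$ acts injectively on $\ell^2(H)$ when $H$ is left-orderable. Thus $a\cN$ has dimension $1$. So all but finitely many $f_j$ are zero, and $P$ is finitely generated.
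\end{proof}

In the next two lemmas $G$ is an orientable $PD(3)$ group.

\begin{lemma}\label{lem:metabelian}
A finitely generated, peripheral, locally graded subgroup $H\subset G$ which does not contain $F_2$ is metabelian.
\end{lemma}

\begin{proof}
We may assume that $H\ne1$. By Corollary \ref{cor:peripheral}, the abelianisation of every finitely generated subgroup of $H$ is free abelian of rank at most $2$. To show that $H$ is locally indicable, it is therefore enough to show that a non-trivial finitely generated subgroup $K$ cannot be perfect.

Let $K/K_0$ be a non-trivial finite quotient of $K$. The preimage in $K$ of a non-trivial cyclic subgroup has non-trivial, and hence infinite, abelianisation. It contains $K_0$ with finite index, so $H_1(K_0;\Z)$ is $\Z$ or $\Z^2$. The group $K$ acts on $H_1(K_0;\Z)$ through a finite subgroup of $GL_2(\Z)$, and such subgroups are solvable. If $K$ were perfect, this action would be trivial. We would then have $H_1(K;\Q)\cong H_1(K_0;\Q)\ne0$, a contradiction.

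Thus $H$ is locally indicable, and it is almost coherent by Proposition \ref{prop:FP}. If it has cohomological dimension $1$, it is free and hence cyclic. Otherwise we use a theorem of Hillman (\cite[Theorem 2.7]{Hil2}; cf. \cite[Theorem 3]{Hil1}). It states that a finitely generated, almost coherent group of cohomological dimension $2$ which has infinite abelianisation and does not contain $F_2$ is a Baumslag--Solitar group $BS(1,m)$. These groups are metabelian.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $L\subset G$ be a subgroup which does not contain $F_2$, and let $N$ be a normal subgroup of infinite index in $L$. If every finitely generated peripheral subgroup of $N$ is locally graded, then $N$ is solvable.
\end{lemma}

\begin{proof}
Let $H\subset N$ be finitely generated. Since $H\backslash L/H$ maps onto $L/N$, Proposition \ref{prop:pingpong} gives a peripheral subgroup of index at most $3$ in $H$. This subgroup is metabelian by Lemma \ref{lem:metabelian}. The quotient of $H$ by its normal core embeds in the symmetric group on three letters, so $H$ has derived length at most $4$. The same bound then holds for $N$.
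\end{proof}

\begin{proof}[Proof of Theorem \ref{th:graded}]
Let $L$ be a non-trivial, finitely generated, locally graded subgroup which does not contain $F_2$. We may assume that the ambient group is orientable. Since $L$ is infinite and locally graded, each of its finite index subgroups has a proper subgroup of finite index. So $L$ has infinite profinite completion. By Corollary \ref{cor:indicable}, a finite index subgroup $L'$ maps onto $\Z$. The kernel is solvable by Lemma \ref{lem:normal}, so $L'$ is solvable.
\end{proof}

To identify the finite index exception in Theorem \ref{th:main} we use two results in the form in which they are quoted in \cite{BB}. Let $M$ be an orientable $PD(3)$ group.
\begin{itemize}
\item An $FP_2$ subgroup of infinite index in $M$ is free or contains the fundamental group of a closed aspherical surface (\cite{KK}).
\item If $M$ contains $\Z^2$, then it is the fundamental group of a Seifert manifold or splits over $\Z^2$ (\cite{DS}, \cite{Bow}).
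\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:main}]
A subgroup of type $(a)$ is a $PD(3)$ group, as are its finite index subgroups. So it has no proper subgroup of finite index, and it does not contain $F_2$. A non-trivial, finitely generated, virtually solvable group has a proper subgroup of finite index. Hence a subgroup of either type violates the Tits alternative.

Conversely, suppose that a $PD(3)$ group $G$ fails the Tits alternative and has no subgroup of type $(b)$. By Theorem \ref{th:graded}, it contains a non-trivial finitely generated subgroup $M$ which has no proper subgroup of finite index and does not contain $F_2$. Then $M$ has finite index in $G$, so it is an orientable $PD(3)$ group. We show that it is properly locally cyclic.

Let $H$ be a proper finitely generated subgroup of $M$. It has infinite index, so it is locally graded because $(b)$ does not occur. By Theorem \ref{th:graded} it has a solvable subgroup $H'$ of finite index. Suppose that $H$ is not cyclic. As $H$ is torsion free, $H'$ is not cyclic either, so $H'$ has cohomological dimension $2$. By Gildenhuys' classification \cite{Gi}, $H'\cong BS(1,m)$ for some $m\ne0$. This group is finitely presented and not free, so it contains a surface group. That surface group is solvable, and therefore $M$ contains $\Z^2$.

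Seifert manifold groups are residually finite, so $M$ must split over $\Z^2$. But an HNN extension maps onto $\Z$, and a non-trivial amalgam which does not contain $F_2$ maps onto $\Z/2*\Z/2$. Either conclusion contradicts the choice of $M$. Hence $H$ is cyclic.
\end{proof}

Groups of type $(a)$ are simple by \cite[Lemma 4.1]{BB}. Here is a counterpart for type $(b)$.

\begin{prop}\label{prop:simple}
Every subgroup of type $(b)$ is simple, or contains a subgroup of type $(b)$ all of whose finitely generated subgroups have free abelian abelianisation of rank at most $2$.
\end{prop}

\begin{proof}
Let $M$ be of type $(b)$. It has no subgroup of index $2$, so we may take the ambient group to be orientable. If some finitely generated peripheral subgroup of $M$ is not locally graded, it contains a peripheral subgroup of type $(b)$, and Corollary \ref{cor:peripheral} gives the second conclusion.

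Otherwise every proper normal subgroup of $M$ is solvable, by Lemma \ref{lem:normal}. Suppose that $M$ is not simple. It then has a non-trivial abelian normal subgroup $A$. This has cohomological dimension at most $2$, so it is $\Z^2$ or a subgroup of $\Q$. Finitely generated groups of automorphisms of $A$ are therefore residually finite, and $A$ is central in $M$. A non-abelian group of cohomological dimension $2$ with non-trivial centre has free commutator subgroup (\cite[Theorem 8.8]{Bi}). Since $M$ is perfect, this is impossible.
\end{proof}

\section{$PD(3)$ groups with infinite profinite completion}\label{sec:profinite}

By Corollary \ref{cor:indicable}, Theorem \ref{th:profinite} follows from the next proposition.

\begin{prop}\label{prop:fibre}
An orientable $PD(3)$ group $G$ which maps onto $\Z$ and does not contain $F_2$ is solvable.
\end{prop}

The proof combines Novikov homology with duality, as in \cite{HK} and \cite{Ki}. Let $N$ be the kernel of an epimorphism $G\to\Z$, and let $t\in G$ map to a generator. The {\it Novikov ring} $\Lambda\supset\Z G$ consists of the series $\sum_{j\ge v}a_jt^j$ with $v\in\Z$ and $a_j\in\Z N$. Let $\Lambda'$ be the ring defined in the same way from $t^{-1}$. By \cite{BNS} and \cite{Si}, $N$ is finitely generated if $H_1(G;\Lambda)=H_1(G;\Lambda')=0$.

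For a matrix $A$ over $\Z G$, let $A^*$ be its conjugate transpose with respect to the involution $g\mapsto g^{-1}$. The following lemma is a variant of Kochloukova's theorem that $\Lambda$ is von Neumann finite \cite{Ko}.

\begin{lemma}\label{lem:rank}
There is a real valued function $\rk$ on matrices over $\Lambda$ with the following properties.

$(1)$ It is additive on block sums, and $\rk(AB)\le\min\{\rk A,\rk B\}$.

$(2)$ If $A\ne0$, then $\rk A>0$.

$(3)$ If $A$ has entries in $\Z G$, then $\rk A^*=\rk A$.
\end{lemma}

\begin{proof}
Let $\rk_N$ be the von Neumann rank of matrices over $\Z N$. Write $A=\sum_ja_jt^j$, where the $a_j$ are matrices over $\Z N$. Let $A_k$ be the block matrix whose $(i,j)$ block is $t^ia_{j-i}t^{-i}$, for $0\le i,j<k$. This is the compression of right multiplication by $A$ to the degrees $0,\dots,k-1$. Define $\rk A$ to be the limit of $\rk_N(A_k)/k$ along a fixed non-principal ultrafilter.

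Additivity is clear. If $A$ and $B$ have no terms of degree less than $-c$, where $c\ge0$, then $(AB)_k-A_kB_k$ factors through the $2c$ degrees $-c,\dots,-1$ and $k,\dots,k+c-1$. Its rank is therefore bounded independently of $k$, which gives $(1)$.

Let $a_v$ be the lowest non-zero coefficient of $A$. Then $A_k$ has a block triangular submatrix with $k-|v|$ diagonal blocks, each a conjugate of $a_v$ by a power of $t$. So $\rk A\ge\rk_N(a_v)>0$, which is $(2)$. Finally, $(A^*)_k=(A_k)^*$ gives $(3)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibre}]
As $G$ is $FP_2$, it is an HNN extension with stable letter $t$ and finitely generated base $B\subset N$ (\cite[Theorem A]{BS}). The extension is ascending because $G$ does not contain $F_2$. Replacing $t$ by its inverse if necessary, we have $t^{-1}Bt\subset B$.

Let $b_1,\dots,b_m$ generate $B$. The augmentation ideal $I$ of $G$ is generated as a left module by $t-1$ and the $b_i-1$. Write $t^{-1}b_it-1=\sum_jJ_{ij}(b_j-1)$ with $J_{ij}\in\Z B$. Then
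$$(b_i-1)-\sum_jtJ_{ij}(b_j-1)=(1-b_i)(t-1).$$
The matrix $1-tJ$ is invertible over $\Lambda$, so $\Lambda\otimes_{\Z G}I$ is generated by $1\otimes(t-1)$. Since $t-1$ is a unit of $\Lambda$, the map $\Lambda\otimes_{\Z G}I\to\Lambda$ is an isomorphism.

Let $C_*$ be a resolution of $\Z$ of length $3$ by finitely generated projective left $\Z G$-modules. We have just shown that $\Lambda\otimes C_*$ has no homology in degrees $0$ and $1$. It is therefore chain homotopy equivalent to a complex $P_3\to P_2$ of finitely generated projective $\Lambda$-modules. By duality $H^3(G;\Lambda)\cong\Lambda/I\Lambda=0$, so $P_3\to P_2$ is a split injection. Thus $\Lambda\otimes C_*$ is equivalent to a single finitely generated projective module $P$ in degree $2$.

Applying $\rk$ to idempotent matrices defines a homomorphism from $K_0(\Lambda)$ to the real numbers, by Lemma \ref{lem:rank}(1). Hence
$$\rk P=\sum_i(-1)^i\rk(\Lambda\otimes C_i).$$
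Duality gives a chain homotopy equivalence between $C_*$ and its conjugate dual $C^{3-*}$. If $C_i$ is defined by an idempotent $e$, then its conjugate dual is defined by $e^*$. By Lemma \ref{lem:rank}(3), the sum above is equal to its negative. So $P=0$ by Lemma \ref{lem:rank}(2).

Thus $\Lambda\otimes C_*$ is contractible, and $H^*(G;\Lambda)=0$. The involution $g\mapsto g^{-1}$ turns the left module $\Lambda$ into the right module $\Lambda'$, so duality shows that $\Lambda'\otimes C_*$ is acyclic as well. Therefore $N$ is finitely generated.

A finitely generated normal subgroup of a $PD(3)$ group with infinite cyclic quotient is a $PD(2)$ group (\cite{HK}), and hence a closed surface group (\cite{Ec}). Since $N$ does not contain $F_2$, the surface is a torus or a Klein bottle. So $G$ is solvable.
\end{proof}

\end{document}
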